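# The radius of the Hurwitz graph by deleting one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adin and Roichman proved that the graph of maximal chains of the noncrossing partition lattice NC(n) has radius $\binom{n-1}{2}$. Their proof uses a 0-Hecke algebra action, and a later proof by Heller and Schwer uses spherical buildings. We give a one-page proof from the definitions. A single identity describes how distances change when a point is deleted, and both bounds follow from it by induction.

## 1. Introduction

Let $X$ be a set of $n\ge 1$ integers. A partition of $X$ is *noncrossing* if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. Ordered by refinement, these partitions form Kreweras's graded lattice $\mathrm{NC}(X)$ [Kr]. Its maximal chains, which we simply call *chains on $X$*, are the sets
$$C=\{P_0<P_1<\dots<P_{n-1}\}$$
of noncrossing partitions in which $P_i$ has $n-i$ blocks. Thus a chain starts with all singletons, and *step $i$*, from $P_{i-1}$ to $P_i$, merges two blocks.

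The *Hurwitz graph* $G(X)$ has the chains as vertices. Two chains are adjacent if they differ in exactly one partition, and passing to an adjacent chain is a *move*. Write $d$ for the graph distance. The *radius* is $\min_C\max_D d(C,D)$.

**Theorem 1** (Adin–Roichman [AR, Theorem 10.3]). *For every $n\ge1$, the graph $G(X)$ has radius $\binom{n-1}{2}$.*

In [AR] the lattice is presented as the interval below the cycle $(1,2,\dots,n)$ in the absolute order on $S_n$. Sending a permutation to its partition into cycles is an isomorphism from this interval onto $\mathrm{NC}(\{1,\dots,n\})$ [Bi]. So $G(X)$ is the graph called $G_T(n)$ there.

### Previous proofs

Adin and Roichman construct a map from chains to $S_{n-1}$ and analyze it using the Goulden–Yong description of chains by noncrossing trees. They then construct a 0-Hecke algebra action and use it to identify the maximal intervals of a "weak order" on chains. The radius follows by comparison with the Cayley graph of $S_{n-1}$.

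Heller and Schwer [HS, Theorem 5.4] gave a second proof; see also [He]. They embed the Hurwitz graph in the chamber graph of a spherical building and show that the noncrossing partition complex is a union of apartments. To obtain the exact radius they also use the supersolvability of the lattice. Their lower bound holds for every finite Coxeter group, a generalization that we do not treat.

For the upper bound, an elementary "bubble sort" of transposition factorizations is known. It is used in [AR, Proposition 10.5] to bound the diameter. Khachatryan [Kh] uses it to find many central vertices, quoting [AR] for the value of the radius.

### What is new

The contribution is the proof in Section 2. Lemma 2 is an exact recursion for certain distances. Its "$\le$" half is the bubble sort, expressed in terms of partitions. Its "$\ge$" half rests on one observation: a move cannot change both the time at which a point is first merged and the chain induced on the other points.

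This observation replaces all the machinery of the earlier lower bounds, and to my knowledge it has not been used for this purpose before. The proof needs no map to permutations, edge labeling, trees, algebra action, supersolvability or building. It does not assume that the graph is connected. Lemma 2 has the form of the *gate property* familiar from buildings [DS], but we verify it directly.

Section 3 is a supplement and is not needed for Theorem 1. It recovers the structure theorems of [AR] on the weak order.

## 2. Proof of Theorem 1

Let $n\ge2$ and $x\in X$. For a partition $P$ of $X$, let $P-x$ be the partition of $X-x:=X\setminus\{x\}$ obtained by deleting $x$. Deleting a point creates no crossing, and neither does adding a point as a singleton.

In a chain $C$, exactly one step merges the block $\{x\}$ with another block. Let
$$t_x(C)\in\{1,\dots,n-1\}$$
be the number of this step. Equivalently, $t_x(C)$ counts the partitions in $C$ that have $\{x\}$ as a block. When $x$ is deleted, this step becomes trivial, while every other step still merges two blocks. Hence the set
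$$C-x:=\{P-x : P\in C\}$$
is a chain on $X-x$.

Call a chain $D$ *$x$-last* if $t_x(D)=n-1$. The $x$-last chains are obtained from the chains on $X-x$ by adding the block $\{x\}$ to every partition and then putting the one-block partition on top. Therefore:

$(*)$ *The map $D\mapsto D-x$ is an isomorphism from the subgraph induced on the $x$-last chains onto $G(X-x)$.*

In the next lemma, distances are a priori allowed to be infinite.

**Lemma 2.** *If $D$ is $x$-last, then for every chain $C$,*
$$d(C,D)=\bigl(n-1-t_x(C)\bigr)+d(C-x,\,D-x).$$

*Proof.* Consider any move from a chain $C$ to a chain $C'$, replacing $P_i$ by $P_i'$. It has three properties.

**(a)** *The value of $t_x$ changes by at most $1$.* Indeed, $t_x$ counts the partitions that have $\{x\}$ as a block, and only one partition is replaced.

**(b)** *The chains $C-x$ and $C'-x$ are equal or adjacent.* Indeed, they have the same size, and every member of $C-x$, except possibly $P_i-x$, belongs to $C'-x$.

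**(c)** *If $t_x$ changes, then $C-x=C'-x$.* By symmetry, assume that $\{x\}$ is a block of $P_i'$ but not of $P_i$. Then it is a block of $P_{i-1}$, which refines $P_i'$. So $t_x(C)=i$, and the possible exception $P_i-x=P_{i-1}-x$ also belongs to $C'-x$.

Now take any path from $C$ to $D$. By (a), at least $n-1-t_x(C)$ of its moves change $t_x$. By (b), at least $d(C-x,D-x)$ of its moves change the induced chain on $X-x$. By (c), no move is counted twice. This proves "$\ge$".

For "$\le$", suppose that $i=t_x(C)<n-1$. Let $P_i'$ be obtained from $P_{i+1}$ by making $x$ a singleton. It is noncrossing and has $n-i$ blocks. It lies between $P_{i-1}$ and $P_{i+1}$, because $\{x\}$ is a block of $P_{i-1}$. Replacing $P_i$ by $P_i'$ is therefore a move. It raises $t_x$ by $1$, so by (c) it preserves $C-x$. After $n-1-t_x(C)$ such moves the chain is $x$-last. By $(*)$, a further $d(C-x,D-x)$ moves take it to $D$. ∎

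*Proof of Theorem 1.* We use induction on $n$. For $n\le2$ the graph has one vertex. Let $n\ge3$, so that each graph $G(X-x)$ has radius $r=\binom{n-2}{2}$.

*Upper bound.* Fix any $x$. By $(*)$ there is an $x$-last chain $D$ such that $D-x$ is within distance $r$ of every chain on $X-x$. Since $t_x\ge1$, Lemma 2 gives $d(C,D)\le (n-2)+r$ for every $C$.

*Lower bound.* Given any chain $C$, let $x$ be one of the two points merged in its first step, so that $t_x(C)=1$. By $(*)$ there is an $x$-last chain $D$ with $d(C-x,D-x)\ge r$. Lemma 2 gives $d(C,D)\ge (n-2)+r$.

Hence the radius is $(n-2)+\binom{n-2}{2}=\binom{n-1}{2}$. ∎

**Remark.** With the word "noncrossing" omitted, the same proof shows that the graph of maximal chains of the full partition lattice also has radius $\binom{n-1}{2}$.

## 3. Supplement: the weak order

Let $X=\{1,\dots,n\}$. Let $E$ be the chain in which $P_i$ consists of the block $\{1,\dots,i+1\}$ and singletons. The *weak order* of [AR] is defined by $C\preceq C'$ if $C$ lies on a shortest path from $E$ to $C'$. Its cover relations are the moves that increase the distance from $E$.

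**Theorem 3** ([AR, Sections 5 and 6]). *For every maximal element $W$, the interval $[E,W]$ is isomorphic to the weak order on $S_{n-1}$. The number of maximal elements is the Catalan number $\frac1n\binom{2n-2}{n-1}$.*

The proof below combines Lemma 2 with known ideas. The labeling is that of Björner and Edelman [Bj]. Its relation to the weak order and to 0-Hecke actions was developed by McNamara [Mc]. The trees appear in Blass and Sagan's computation of the Möbius function of the lattice [BS].

*Proof.* **Distance from $E$.** Label a step that merges blocks $A$ and $B$ by $\max(\min A,\min B)$. This is the number that ceases to be a block minimum. The labels of a chain $C$ form a permutation $\lambda(C)$ of $2,\dots,n$.

The label $n$ is in position $t_n(C)$, so it takes part in $n-1-t_n(C)$ inversions. Erasing it gives $\lambda(C-n)$. Lemma 2 and induction therefore give
$$d(C,E)=\operatorname{inv}\lambda(C).$$
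A move that replaces $P_i$ either preserves $\lambda$ or swaps its entries in positions $i$ and $i+1$. So the upward covers are exactly the moves that turn an ascent into a descent in this way.

**Maximal elements.** Fix all members of a chain except $P_i$, where $1\le i\le n-2$. Let $a<b$ be the labels of steps $i$ and $i+1$, in some order.

1. *At most one choice of $P_i$ gives the order $a,b$.* The block of $P_{i+1}$ containing $a$ includes only one block of $P_{i-1}$ with minimum less than $a$, since otherwise one of the two labels would be less than $a$. A step labeled $a$ must merge the block of $a$ with that block.
2. *There are at least two choices of $P_i$.* In the permutation model, a chain consists of the prefix products of a shortest factorization of $(1,\dots,n)$ into transpositions. The factors $s,t$ in positions $i,i+1$ are distinct. Replacing them by $t,\,tst$ changes $P_i$ and nothing else.

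Thus every ascent can be turned into a descent by a move. The maximal elements are therefore the chains with label sequence $w_0=(n,n-1,\dots,2)$.

**Intervals.** Call a tree on $X$ *good* if its edges are $\{p(k),k\}$ for $2\le k\le n$, where $p(k)<k$, and there are no $k,l$ with $p(k)<p(l)<k<l$.

Given a good tree $T$ and a permutation $w$ of $2,\dots,n$, insert the edges $\{p(k),k\}$ in the order given by $w$, and record the connected components at each stage. These partitions are noncrossing, because the edges, drawn as chords of a circle, meet only at endpoints. A vertex $k\ge2$ is the minimum of its component exactly until the edge $\{p(k),k\}$ is inserted. So we obtain a chain $C_T(w)$ with label sequence $w$.

Swapping two neighboring entries of $w$ changes $C_T(w)$ by one move. By statement 1, every chain covered by $C_T(w)$ arises from such a swap. Hence $w\mapsto C_T(w)$ is an isomorphism from the weak order on permutations onto $[E,C_T(w_0)]$.

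Every maximal element $W$ equals $C_T(w_0)$ for exactly one good tree $T$. Indeed, just before the step of $W$ labeled $k$, the block minima are $1,\dots,k$. This step merges the block of $k$ with the block of a unique $p(k)<k$, which determines $T$. Suppose that $p(k)<p(l)<k<l$. Just after this step, the pairs $\{p(k),k\}$ and $\{p(l),l\}$ would lie in two distinct blocks, with minima $p(k)$ and $p(l)$. That is a crossing, so $T$ is good.

**Counting.** Let $N_n$ be the number of good trees. For $n\ge2$, let $j$ be the largest neighbor of $1$. For $l>j$ we have $p(l)\ne1$, and goodness excludes $1<p(l)<j$, so $p(l)\ge j$. Removing the edge $\{1,j\}$ thus leaves good trees on $\{1,\dots,j-1\}$ and, after shifting labels, on $\{j,\dots,n\}$. Every such pair of trees arises exactly once. Hence
$$N_1=1,\qquad N_n=\sum_{j=2}^{n}N_{j-1}N_{n-j+1},$$
which is the Catalan recurrence. ∎

The faithful 0-Hecke action of [AR] also follows. Every chain lies below a maximal element, so it has the form $C_T(w)$. The choice of $P_i$ in statement 1 therefore always exists. The operator that makes this choice acts on each family $\{C_T(w)\}_w$ by sorting positions $i$ and $i+1$ of $w$. These sorting operators give the regular representation of the 0-Hecke algebra of $S_{n-1}$.
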